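\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
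\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\fa}{\mathfrak a}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Movable cones of moduli spaces in arbitrary characteristic]
{The movable cone of the moduli spaces of semi-stable objects on an abelian surface in arbitrary characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nef cone and the movable cone of the albanese fiber of a moduli space of Bridgeland semi-stable objects on an abelian surface, in every characteristic and for every Mukai vector of square at least $6$. Nef divisors are semi-ample, all small modifications come from wall-crossing, and the Kawamata--Morrison cone conjecture holds for these varieties.
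\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian surface over an algebraically closed field $k$ of characteristic $p\geq 0$. Bridgeland's stability conditions on $X$ give projective moduli spaces of semi-stable objects \cite{Br,MYY1,MYY2}. For $k=\mathbb C$ and a primitive Mukai vector, Yoshioka described the movable cone of their albanese fibers in terms of the Mukai lattice \cite[Thm.~3.31]{Y2}. In this note we remove both assumptions.

We need some notation. Let $\Lambda=\ZZ\oplus\NS(X)\oplus\ZZ$ be the algebraic Mukai lattice, and write $x^2=\langle x,x\rangle$. Take $v\in\Lambda$ with $v^2=2\ell\geq 6$. A stability condition $\sigma$ determines a class $\xi_\sigma$ in the positive cone $P^+(v^\perp)\subset v^\perp_\RR$. We set
\begin{equation}\label{eq:walls}
\begin{split}
\mathfrak W&:=\{v_1\in\Lambda\setminus\QQ v\mid v_1^2\geq0,\ (v-v_1)^2\geq0,\ \langle v_1,v-v_1\rangle>0\},\\
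\mathfrak I&:=\{u\in\Lambda\mid u^2=0,\ \langle u,v\rangle\in\{1,2\}\}\subset\mathfrak W .
\end{split}
\end{equation}
A \emph{chamber} is a connected component of $P^+(v^\perp)\setminus\bigcup_{v_1\in\mathfrak W}v_1^\perp$. For a chamber $\cC$, let $M_\cC(v)$ be the moduli space of $\sigma$-semi-stable objects with Mukai vector $v$, where $\xi_\sigma\in\cC$. Let $K_\cC(v)$ be a scheme-theoretic fiber of its albanese map. We shall see that $K_\cC(v)$ is a normal $\QQ$-factorial projective variety of dimension $2\ell-2$ with trivial canonical class, and that Mukai's homomorphism
$$
\theta:v^\perp_\QQ\to\Pic(K_\cC(v))_\QQ
$$
is an isomorphism (Propositions \ref{prop:K} and \ref{prop:Pic}). By a \emph{small modification} we mean a birational map to a normal $\QQ$-factorial projective variety which is an isomorphism in codimension one.

\begin{thm}\label{thm:main}
Let $X$ be an abelian surface over an algebraically closed field of any characteristic, and let $v$ be any Mukai vector with $v^2\geq6$. Let $\cC$ be a chamber, $K:=K_\cC(v)$, and let $\cD$ be the connected component of $P^+(v^\perp)\setminus\bigcup_{u\in\mathfrak I}u^\perp$ containing $\cC$.
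\begin{enumerate}
\item[(1)] $\overline{\Mov}(K)=\theta(\overline\cD)$, and every rational class in this cone has a positive multiple which is movable.
\item[(2)] $\Nef(K)=\theta(\overline\cC)$, and every nef line bundle on $K$ is semi-ample.
\item[(3)] The small modifications of $K$ are exactly the wall-crossing maps $K\dashrightarrow K_{\cC'}(v)$ for the chambers $\cC'\subset\cD$.
\item[(4)] The pseudo-effective cone of $K$ is dual to $\overline{\Mov}(K)$ under the Mukai pairing. The section ring of every line bundle on $K$ is finitely generated.
\end{enumerate}
\end{thm}

As an application we get the cone conjecture of Kawamata and Morrison for $K$.

\begin{cor}\label{cor:cone}
The action of $\Aut(K)$ on $\Nef(K)\cap\Eff(K)$ has a rational polyhedral fundamental domain. So does the action of the group of pseudo-automorphisms on $\overline{\Mov}(K)\cap\Eff(K)$. The targets of the small modifications of $K$ fall into finitely many isomorphism classes.
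\end{cor}

Supersingular surfaces, the prime $2$ and the primes dividing $\ell$ are all allowed. The bound on $v^2$ cannot be lowered: for $v^2=4$ and $k=\mathbb C$, the fiber is a Kummer surface and $\theta$ is not surjective. We work with $\Pic(K)_\QQ$ throughout, and we do not bound the multiples needed in (1) and (2).

Let us compare this with earlier work. For $k=\mathbb C$ and primitive $v$, parts (1)--(3) are in \cite{Y2}, and the analogue for $K3$ surfaces is due to Bayer and Macr\`i \cite{BM}. The complex moduli spaces of O'Grady type are treated in \cite{MZ,MR}. For non-primitive $v$, Buelli \cite{Bu} studied the monodromy and the Lagrangian fibrations. For the cone conjecture on complex symplectic varieties see \cite{Ma,MY,LMP}, and for the ampleness of the Bayer--Macr\`i class over $\mathbb C$ see the recent preprint \cite{Proj}. In positive characteristic, Minamide, Yanagida and Yoshioka \cite{MYY1,MYY2} constructed the moduli spaces and birational maps between them, and Fu, Li and Zou \cite{FL,FLZ} studied smooth supersingular examples. Schr\"oer \cite[sect.~10]{Sc} proved that generalized Kummer varieties are integral in all characteristics, and that they can be non-normal for $p=\ell=2$. Our result shows that they are normal as soon as $\ell\geq3$.

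The proof in \cite{Y2} uses the base point free theorem and the Hodge theory of symplectic manifolds. Nor does the theorem follow by specialization. Indeed nefness and semi-ampleness need not specialize, and $v^\perp$ has rank $7$ for a supersingular surface, against at most $5$ in characteristic $0$. We use lifting only to prove irreducibility and to compute the Picard group with its intersection form. The sections are constructed over $k$. Fourier--Mukai transforms and Faltings' theorem on curves \cite{Fa} provide them for a dense set of rays, and an irreducibility statement for \emph{non-primitive} Mukai vectors allows us to take convex combinations of these rays.

The note is organized as follows. Section \ref{sect:pre} lists the results we quote. Section \ref{sect:moduli} treats the structure of the moduli spaces. We prove Theorem \ref{thm:main} in section \ref{sect:cones} and Corollary \ref{cor:cone} in section \ref{sect:conj}. The appendix contains the proofs of normality and $\QQ$-factoriality.

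\section{Preliminaries}\label{sect:pre}

\subsection{Notation.}
The pairing on $\Lambda$ is $\langle(r,c,a),(r',c',a')\rangle=(c,c')-ra'-r'a$. It is even, of signature $(2,\rk\NS(X))$. For $E\in\bD(X)$ we set $v(E)=\operatorname{ch}(E)$, so that $\chi(E,F)=-\langle v(E),v(F)\rangle$. We put $\varrho=(0,0,1)$, $\hom=\dim\Hom$ and $\ext^i=\dim\Ext^i$. Even shifts of objects are ignored when this is harmless. A divisor is \emph{movable} if its base locus has codimension at least $2$.

For an abelian surface $Y$ and $E\in\bD(Y)$, let $\widehat E\in\bD(\widehat Y)$ be the transform by the Poincar\'e bundle, and set
$$
\fa(E):=(\det\widehat E,\det E).
$$
The group $A:=Y\times\widehat Y$ acts on $\bD(Y)$ by translations and tensor products. For a fixed Mukai vector $v$, the map $\fa$ takes values in an $A$-torsor $B$, and
\begin{equation}\label{eq:phi}
\fa(gE)=\fa(E)+\varphi(g),\qquad g\in A,
\end{equation}
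where $\varphi$ is an endomorphism of $A$ which divides multiplication by $v^2/2$. This is the computation of \cite[sect.~4]{Y1}, which does not depend on the characteristic.

\subsection{Stability conditions.}
For $(\beta,\omega)\in\NS(X)_\RR\times\Amp(X)_\RR$, let $\sigma_{(\beta,\omega)}$ be Bridgeland's stability condition with central charge $Z=\langle e^{\beta+\sqrt{-1}\omega},\ \cdot\ \rangle$. Let $\Stab(X)$ be the space of these conditions, regarded up to the action of $\widetilde{\GL}^+(2,\RR)$. The real and imaginary parts of $e^{\beta+\sqrt{-1}\omega}$ span a plane $\Pi_\sigma$, and this identifies $\Stab(X)$ with the connected space of positive definite planes in $\Lambda_\RR$. Each $\sigma$ is invariant under $X\times\widehat X$.

We use the following standard facts. See \cite{Br} and, for an arbitrary base field, \cite{MYY1,MYY2,BLM,Mu}.

\begin{enumerate}
\item[(S1)] Semi-stable objects satisfy $v(E)^2\geq0$, and stability of an object is open in $\sigma$. The stack $\cM_\sigma(v)$ of semi-stable objects is of finite type, and is open in the stack of complexes without negative self-extensions. If $\sigma'$ is close to $\sigma$, then $\cM_{\sigma'}(v)\subset\cM_\sigma(v)$. Moreover the $\sigma'$-Harder--Narasimhan factors of the objects of $\cM_\sigma(v)$ are then $\sigma$-semi-stable of one phase, with finitely many possible Mukai vectors.
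\item[(S2)] The $\sigma_{(\beta,\omega)}$-stable objects of phase $1$ are the sheaves $k_x$ and the shifts $F[1]$ of the $\mu_\omega$-stable vector bundles with $(c_1(F)-\rk F\,\beta,\omega)=0$. An $H$-semi-stable sheaf of dimension one is $\sigma_{(0,tH)}$-semi-stable for $t\gg0$.
\item[(S3)] For a primitive isotropic $u\in\Lambda$, there are a twisted abelian surface $(Y,\alpha)$ and an equivalence $\Phi_u:\bD(X)\to\bD^\alpha(Y)$ with $\Phi_u(u)=\varrho$. It identifies the spaces of stability conditions, and (S2) also holds on $(Y,\alpha)$. The group $X\times\widehat X$ permutes the objects $\Phi_u^{-1}(k_y)$ transitively. If $\langle u,\Lambda\rangle=\ZZ$, then $\alpha$ is trivial.
\end{enumerate}
All equivalences below are composed of the $\Phi_u$ and their inverses, shifts, isomorphisms of surfaces and twists by line bundles.

\subsection{Walls and chambers.}
Let $v^2>0$. We set
$$
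\xi_\sigma:=\mathrm{Im}\bigl(Z(v)^{-1}e^{\beta+\sqrt{-1}\omega}\bigr).
$$
This vector spans $\Pi_\sigma\cap v^\perp$, and $\langle\xi_\sigma,e\rangle=\mathrm{Im}(Z(e)/Z(v))$. Let $P^+(v^\perp)$ be the component of $\{x\in v^\perp_\RR\mid x^2>0\}$ which contains the $\xi_\sigma$. The map $\sigma\mapsto\RR_{>0}\xi_\sigma$ is open and surjective onto the set of rays of $P^+(v^\perp)$, with connected fibers. It has a section $x\mapsto\sigma_x$, given by $\Pi_{\sigma_x}=\RR v+\RR x$.

Let $\cP_\sigma$ be the category of $\sigma$-semi-stable objects with the phase of $v$. The space $\xi_\sigma^\perp\subset\Lambda_\RR$ has signature $(1,\rk\NS(X))$. By (S1), the Mukai vectors of the objects of $\cP_\sigma$ lie in the closure of its positive half-cone containing $v$. So if a Jordan--H\"older factor of $E\in\cM_\sigma(v)$ has class $v_1\notin\QQ v$, then $v_1\in\mathfrak W$ and $\xi_\sigma\in v_1^\perp$, with $\mathfrak W$ as in \eqref{eq:walls}. Hence stability and semi-stability are constant while $\xi_\sigma$ stays in a chamber $\cC$. We then call $\sigma$ \emph{general} and write $\cM_\cC(v)$ for the stack. If $\xi_\sigma\in\overline\cC$, then $\cM_\cC(v)\subset\cM_\sigma(v)$.

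We always write $v=mw$ with $w$ primitive and $m>0$. A stability condition which is general for $v$ is general for $bw$, $1\leq b\leq m$.

\begin{lem}\label{lem:finite}
For a rational polyhedral cone $\Sigma\subset\overline{P^+(v^\perp)}$, only finitely many walls meet $\Sigma\cap P^+(v^\perp)$.
\end{lem}

\begin{proof}
For $v_1\in\mathfrak W$ we have $0<\langle v,v_1\rangle<v^2$. The wall is therefore orthogonal to the integral vector $(v^2)v_1-\langle v,v_1\rangle v\in v^\perp$, whose square is at least $-(v^2)^3$. In a hyperbolic lattice, only finitely many vectors with square bounded below are orthogonal to a positive vector of a given rational polyhedral subcone of the closed positive cone \cite[sect.~3]{MY}.
\end{proof}

Let $\Delta$ be a component of the complement of some set of walls in $P^+(v^\perp)$. Applying the lemma to a segment, we see that every rational point of $\overline\Delta$ lies in the closure of a chamber contained in $\Delta$. A \emph{facet} of $\Delta$ is a face $\cF$ of codimension one lying on a wall. We let $d_\cF\in v^\perp_\QQ$ be a vector orthogonal to $\cF$ and positive on $\Delta$.

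\begin{lem}\label{lem:dual}
Assume that $y\in v^\perp_\RR$ satisfies $\langle y,x\rangle\geq0$ for all $x\in\Delta$, and $\langle y,d_\cF\rangle\geq0$ for all facets $\cF$. Then $y\in\overline\Delta$.
\end{lem}

\begin{proof}
Otherwise, for $x\in\Delta$, some $z=(1-t)x+ty$ with $0<t<1$ lies on the boundary of $\Delta$. But $\langle z,x\rangle>0$, so $z^2=(1-t)\langle z,x\rangle+t\langle z,y\rangle>0$. Also $\langle z,d_\cF\rangle>0$ for all $\cF$. This is a contradiction.
\end{proof}

\subsection{Facts on complex moduli spaces.}
The following is due to Yoshioka \cite{Y1} for $m=1$, and to Kaledin--Lehn--Sorger \cite{KLS} and Perego--Rapagnetta \cite[Thm.~1.10]{PR1}, \cite[Thms.~1.6, 1.7]{PR2} in general.

\begin{thm}\label{thm:complex}
Let $Y$ be a complex abelian surface, $v=mw$ a Mukai vector of positive rank with $v^2=2\ell>0$, and $H$ a polarization which is general for $v$. The moduli space of $H$-semi-stable sheaves is irreducible, and the fibers $K$ of $\fa$ are non-empty and irreducible. If $\ell\geq3$, then $H^1(K,\QQ)=0$, and Mukai's homomorphism, defined on the stable locus by a quasi-universal family, extends to an isomorphism $\mu$ from the orthogonal complement of $v$ in $H^{2*}(Y,\QQ)$ onto $H^2(K,\QQ)$. Moreover
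$$
\int_K\mu(y)^{2\ell-2}=\kappa\,(y^2)^{\ell-1},
$$
where $\kappa\in\QQ_{>0}$ depends only on $m$ and $w^2$.
\end{thm}

By the Lefschetz principle, the same holds in \'etale cohomology over every algebraically closed field of characteristic $0$.

\section{The moduli spaces in arbitrary characteristic.}\label{sect:moduli}

\subsection{Dimension estimates.}
The next two lemmas are versions of estimates in \cite{KLS} and \cite{MYY1}.

\begin{lem}\label{lem:dim}
\begin{enumerate}
\item[(1)] If $u$ is primitive and isotropic, then $\dim\cM_\sigma(nu)=n$, and stable objects exist only for $n=1$.
\item[(2)] Let $v^2>0$ and let $\sigma$ be general. Then $\dim\cM_\sigma(v)\leq v^2+1$, and the properly semi-stable locus has dimension at most $v^2$. The non-simple locus has dimension at most $v^2-3$, unless $(m,w^2)=(2,2)$. In that case it has dimension at most $v^2-2$, and the objects with two isomorphic Jordan--H\"older factors form a locus of dimension at most $v^2-3$.
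\end{enumerate}
\end{lem}

\begin{proof}
(1) By (S2) and (S3), this is the stack of twisted sheaves of length $n$ on a smooth surface. It has dimension $n$, since the variety of pairs of commuting $n\times n$ matrices has dimension $n^2+n$.

(2) We use induction on $m$. A stable object has $\ext^1(E,E)=v^2+2$, which bounds the stable locus. Any other $E$ fits in an exact sequence $0\to S\to E\to T\to0$ in $\cP_\sigma$, with $S$ stable of class $aw$ and $T$ of class $bw$, where $a+b=m$. For fixed $S$ and $T$, the stack of extensions has dimension
$$
\ext^1(T,S)-\hom(T,S)=abw^2+\hom(S,T).
$$
If $S$ is a Jordan--H\"older factor of $T$, then $T$ leaves finitely many choices for $S$, and $\hom(S,T)\leq b$. These $E$ form a locus of dimension at most $b^2w^2+abw^2+b\leq v^2-3$.

Otherwise $\Hom(S,T)=\Hom(T,S)=0$, and the dimension is at most
$$
(a^2w^2+1)+(b^2w^2+1)+abw^2=v^2+2-abw^2\leq v^2 .
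$$
In this case $E$ is simple unless $T$ is non-simple or the sequence splits. The first condition lowers the bound by at least $3$, and the second lowers it by $abw^2$. Finally $abw^2\geq4$ unless $(m,w^2)=(2,2)$.
\end{proof}

\begin{lem}\label{lem:HN}
Let $v^2>0$, $\xi_\sigma\in\overline\cC$ and $j\in\{1,2\}$. Assume that there is no isotropic $u\in\Lambda\cap\xi_\sigma^\perp$ with $0<\langle u,v\rangle\leq j$. Then
$$
\dim\bigl(\cM_\sigma(v)\setminus\cM_\cC(v)\bigr)\leq v^2+1-j.
$$
\end{lem}

\begin{proof}
Take $\sigma'$ close to $\sigma$ with $\xi_{\sigma'}\in\cC$, general for all the classes which occur. Consider the objects whose $\sigma'$-Harder--Narasimhan factors $E_1,\dots,E_s$ have given classes $v_1,\dots,v_s$, where $s\geq2$. These classes are pairwise non-proportional and lie in one closed half-cone of $\xi_\sigma^\perp$. Hence $\langle v_i,v_h\rangle>\sqrt{v_i^2v_h^2}$ for $i\neq h$. Let $n_i$ be the divisibility of $v_i$ if $v_i^2=0$, and let $n_i=1$ otherwise. For $i<h$ we have $\Ext^2(E_h,E_i)=\Hom(E_i,E_h)^\vee=0$. By Lemma \ref{lem:dim}, our locus has dimension at most
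$$
\sum_i(v_i^2+n_i)+\sum_{i<h}\langle v_i,v_h\rangle=v^2-\frac12\sum_it_i,\qquad t_i:=\langle v_i,v-v_i\rangle-2n_i .
$$
If $v_i^2=0$, the assumption gives $t_i\geq(j-1)n_i$. Let $v_i^2>0$. If another $v_h$ has positive square, then $\langle v_i,v_h\rangle\geq3$ and $t_i\geq1$. If not, we still have $t_i\geq0$: this is clear for $s\geq3$, and for $s=2$ we have $\langle v_i,v_h\rangle=\langle v,v_h\rangle\geq2$. Thus $\sum t_i\geq0$, and the inequality is strict when $j=2$.
\end{proof}

\subsection{Reduction to vector bundles.}
Let $v=mw$ with $v^2>0$. We use the method of \cite{MYY2}, arranged so that no Brauer class appears and only one line bundle has to be lifted.

\begin{defn}
A rational class $x\in P^+(v^\perp)$ is \emph{good} if it lies in a chamber and there is an equivalence $\Phi:\bD(X)\to\bD(Y)$, with $Y$ an untwisted abelian surface, such that
$$
\Phi(w)=(r,H,a),\quad r>0,\quad H\text{ is ample},\quad\Phi(x)\in\QQ\,(0,rH,(H^2)).
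$$
\end{defn}

\begin{lem}\label{lem:good}
Good classes are dense in $P^+(v^\perp)$. If $x$ is good, $\xi_\sigma\in\RR_{>0}x$ and $1\leq b\leq m$, then $\Phi$ identifies $\cM_\sigma(bw)$ with the stack of Gieseker $H$-semi-stable sheaves of class $b\Phi(w)$. All these sheaves are locally free, and the stable objects correspond to the $\mu$-stable ones.
\end{lem}

\begin{proof}
Let $x_0$ lie in a chamber. Choose a non-zero real isotropic vector $u_0\in x_0^\perp$. Then $\langle u_0,v\rangle\neq0$, since $\{v,x_0\}^\perp$ is negative definite. Consider the vectors
$$
u=q^2e^{D/q}=(q^2,qD,(D^2)/2),
$$
where $D\in\NS(X)$ and $q$ is a prime not dividing $(D^2)/2$. They satisfy $\langle u,\Lambda\rangle=\ZZ$. The slopes $D/q$ are dense in $\NS(X)_\RR$, so the lines $\RR u$ are dense among the isotropic lines. For $\RR u$ close to $\RR u_0$, there is a rational $x\in u^\perp\cap v^\perp$ close to $x_0$. A shift $\Phi$ of $\Phi_u$ gives $\Phi(w)=(r,c,a)$ with $r>0$, and $\Phi(x)\in\QQ(0,rH_0,(H_0,c))$ with $H_0$ ample. Replace $H_0$ by $H=c+rnH_0$ with $n\gg0$, which moves the ray of $x$ arbitrarily little, and compose $\Phi$ with $\otimes\cO_Y(nH_0)$. This proves the density.

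For the second claim, $\Phi(\sigma)=\sigma_{(\beta,\omega)}$ satisfies $\omega\in\RR H$ and $(H-r\beta,\omega)=0$, because its plane contains $\Phi(x)$. As $x$ lies on no wall, all Jordan--H\"older factors of an object of $\cM_\sigma(bw)$ have class in $\ZZ w$. By (S2) they are $\mu$-stable bundles. Conversely, every $\mu$-semi-stable sheaf of this slope is $\sigma_{(\beta,\omega)}$-semi-stable. The claim follows.
\end{proof}

Fix a chamber $\cC$ and a good class in it. We identify $\cM:=\cM_\cC(v)$ with a stack $[Q/\GL_N]$ of vector bundles on $Y$, where $Q$ is open in a Quot scheme. By \cite{La} it has a projective good quotient $M=M_\cC(v)$. This scheme corepresents $\cM$, so it does not depend on our choice. Let $M^s$ be its stable locus, and let $\fa:M\to B$ be the morphism defined on $Y$.

\begin{prop}\label{prop:M}
The stack $\cM$ is an irreducible normal local complete intersection of dimension $v^2+1$, smooth at the simple objects. The variety $M$ is normal of dimension $v^2+2$, and $M\setminus M^s$ has codimension at least $2$. The fibers of $\fa$ are non-empty and connected.
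\end{prop}

\begin{proof}
The trace $\Ext^2(E,E)\to H^2(\cO_Y)$ is dual to $k\to\Hom(E,E)$, so it is surjective in every characteristic. It sends the obstruction for $E$ to the obstruction for $\det E$, which is zero. Thus the versal deformation is cut out in $\Ext^1(E,E)$ by $\ext^2(E,E)-1$ equations \cite[sects.~2.A, 4.5]{HL}, and $\cM$ has dimension at least $v^2+1$ at each point. By Lemma \ref{lem:dim}, it is a local complete intersection, regular in codimension $2$, with dense stable locus. So $\cM$ and $M$ are normal. The direct sums of classes $aw$ and $bw$ form a subset of $M$ of dimension at most $(a^2+b^2)w^2+4\leq v^2$.

By \cite{NO}, $(Y,H)$ lifts to a polarized abelian scheme $Y_R$ over a complete discrete valuation ring $R$ with residue field $k$ and fraction field of characteristic $0$. (If $p=0$, take the constant family over $k[[t]]$.) Let $\bar\eta$ be the geometric generic point. Since $\NS(Y_{\bar\eta})\subset\NS(Y)$, our good class lies on no wall for $Y_{\bar\eta}$, so $H$ is general there. Let $M_R$ be the projective relative moduli space \cite{La}. Its closed fiber is universally homeomorphic to $M$, and $\fa$ extends to $M_R\to B_R$, with $B_R$ smooth over $R$.

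The trace argument shows that the stable locus is smooth over $R$. It is dense in the closed fiber, so the generic fiber is dense in $M_R$. By Theorem \ref{thm:complex}, $M_R$ is irreducible, and the geometric generic fiber of $M_R\to B_R$ is non-empty and connected. By Zariski's connectedness theorem, so are all the fibers. Therefore $M$ is connected, and hence irreducible. So is $\cM$.
\end{proof}

\subsection{The albanese fiber and its Picard group.}
Assume now that $v^2=2\ell\geq6$, and put $n:=\ell-1$. Let $K$ be a scheme-theoretic fiber of $\fa$. By \eqref{eq:phi}, all fibers are translates of $K$, and the action map
\begin{equation}\label{eq:cover}
A\times K\to M
\end{equation}
is the base change of the isogeny $\varphi$ along $\fa$. In particular it is finite and flat. Good quotients commute with flat base change, so $K$ is the good quotient of $\mathcal K:=\cM\times_MK$. The following is proved in the appendix.

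\begin{prop}\label{prop:K}
$K$ is a normal $\QQ$-factorial variety of dimension $2n$ with trivial canonical class.
\end{prop}

We recall how line bundles descend to a good quotient in any characteristic. Suppose that the stabilizers of the closed orbits act trivially on the fibers of a linearized line bundle $L$. On such an orbit $L$ has an invariant trivialization. By geometric reductivity, a power of it extends to an invariant trivialization on a saturated neighborhood. Hence a power of $L$ descends.

Let $\mathcal E$ be the universal object on $\mathcal K$. For $F\in\bD(Y)$ with $v(F)\in v^\perp$, put $\lambda(F):=\det\RHom(F,\mathcal E)\in\Pic(\mathcal K)$. Since $\chi(F,E')=0$ for all Jordan--H\"older factors $E'$, a power of $\lambda(F)$ descends to $K$. The kernel of $v:K_0(Y)\to\Lambda$ is generated by the classes $k_y-k_{y'}$ and $P-\cO_Y$ with $P\in\widehat Y$. These have trivial $\lambda$, because $\det\mathcal E$ and $\det\widehat{\mathcal E}$ are constant on $\mathcal K$. We get a linear map
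$$
\theta:v^\perp_\QQ\to\Pic(K)_\QQ,\qquad\theta(v(F))=\lambda(F).
$$

\begin{prop}\label{prop:Pic}
The map $\fa$ is the albanese map of $M$, so $K=K_\cC(v)$. The map $\theta$ is an isomorphism, and for $x,y\in v^\perp_\QQ$,
\begin{equation}\label{eq:Fujiki}
(\theta(y)\cdot\theta(x)^{2n-1})=\kappa\,(x^2)^{n-1}\langle x,y\rangle .
\end{equation}
\end{prop}

\begin{proof}
We use cohomology with coefficients in $\QQ_q$ for a prime $q\neq p$, and we omit Tate twists. Let $K_R$ be the fiber of $M_R\to B_R$ over a section. Its closed fiber is universally homeomorphic to $K$. By \eqref{eq:cover} over $R$, its stable locus $j:U\hookrightarrow K_R$ is flat over $R$, with closed fiber $K\cap M^s$. Proper base change gives a ring homomorphism
$$
H^*(K)=H^*(K_R)\to H^*(K_{\bar\eta})
$$
which preserves the degree of top classes. Let $W$ be the orthogonal complement of $v$ in $H^{2*}(Y)=H^{2*}(Y_{\bar\eta})$. By Theorem \ref{thm:complex} we get a homomorphism $s:\Pic(K)\to W$ such that $c_1(L)$ maps to $\mu(s(L))$. The ample bundles on $M_R$ given by the quotient construction are determinant bundles attached to
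\begin{equation}\label{eq:GIT}
z=\chi(E(aH))\,e^{-bH}-\chi(E(bH))\,e^{-aH}\in v^\perp,\qquad b\gg a\gg0 .
\end{equation}
Fix one of them, and scale $z$ so that $h=\theta(z)$ is very ample. Then $z^2\neq0$.

\emph{Step 1.} If $s(L)=0$, then $(L\cdot h^{2n-1})=(L^2\cdot h^{2n-2})=0$, and $L$ is numerically trivial by the Hodge index theorem. This applies to the pull-back of any line bundle on an abelian variety, since its class is a sum of products of classes of degree one and $H^1(K_{\bar\eta})=0$. Hence every morphism from $K$ to an abelian variety is constant. As $\fa$ is flat with integral fibers, it is the albanese map. As $K$ is normal, numerically trivial line bundles on $K$ are torsion. Thus $s$ is injective on $\Pic(K)_\QQ$.

\emph{Step 2.} We claim that $s(L)\in v^\perp_\QQ$. We may assume that $L$ is very ample. The fibers of $K_R\setminus U$ have dimension at most $2n-2$, so $H^{4n-2}(K_R,j_!\QQ_q)=H^{4n-2}(K_R)$. For $y\in W$ we can therefore multiply $c_1(L)h^{2n-2}$ by Mukai's class $\mu(y)\in H^2(U)$, and compute the degree on either fiber. On $K$, the class $c_1(L)h^{2n-2}$ is represented by a complete curve in the stable locus. By Riemann--Roch, the degree is $\langle y,\gamma\rangle$ for some $\gamma\in\Lambda_\QQ$. On $K_{\bar\eta}$, by Theorem \ref{thm:complex}, it is a fixed non-zero rational multiple of $\langle y,s'\rangle$, where
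$$
s':=(z^2)\,s(L)+(2n-2)\langle s(L),z\rangle z .
$$
Hence $s'\in v^\perp_\QQ$. Pairing with $z$ shows that $\langle s(L),z\rangle\in\QQ$, and the claim follows. So $\dim\Pic(K)_\QQ\leq\rk v^\perp$.

\emph{Step 3.} Our good class $x$ is a rational combination of the classes \eqref{eq:GIT}, since these span the part of $\QQ\oplus\QQ H\oplus\QQ\varrho$ orthogonal to $v$. Thus $\theta(x)$ extends over $R$, and $(\theta(x)^{2n})=\kappa(x^2)^n$. By Step 1, the pair $(K,\theta)$ does not depend on the choice of a good class in $\cC$. The identity therefore holds on a dense subset of $\cC$, and hence on $v^\perp_\QQ$. Differentiating it gives \eqref{eq:Fujiki}. In particular $\theta$ is injective, and so bijective by Step 2.
\end{proof}

\section{The nef cone and the movable cone.}\label{sect:cones}

\subsection{Semi-ampleness.}
We first treat the isotropic boundary.

\begin{lem}\label{lem:cusp}
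Let $v^2>0$, and let $u\in\overline\cC$ be primitive and isotropic. For every $E\in\cM_\cC(v)$, the object $\Phi_u(E)$ is a pure twisted sheaf of dimension one.
\end{lem}

\begin{proof}
We work on $(Y,\alpha)$, where $u=\varrho$ and $v=(0,c,a)$ with $(c^2)>0$. Choose $\sigma_{(\beta,\omega)}$ over $\cC$. The vector $\xi$ of $\sigma_{(\beta,t\omega)}$ is a positive multiple of
$$
\langle e^\beta,v\rangle\,\omega e^\beta-(c,\omega)e^\beta+\tfrac12t^2(\omega^2)(c,\omega)\varrho .
$$
Since $\varrho\in\overline\cC$, we have $(c,\omega)>0$, and this vector lies in $\cC$ for all $t\geq1$. So $E$ is a semi-stable object of the tilted heart for all $t\geq1$. Its phase tends to $1/2$ as $t\to\infty$. If the subobject $H^{-1}(E)[1]$ were non-zero, its phase would tend to $1$. Hence $E$ is a sheaf of rank $0$, and it has no subsheaf $k_y$.
\end{proof}

\begin{lem}\label{lem:irred}
Let $z\in3\Lambda$ with $z^2>0$. For every $\tau\in\Stab(X)$, the stack $\cM_\tau(z)$ is non-empty and irreducible. Any two of these stacks have a common dense open substack.
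\end{lem}

\begin{proof}
Choose a chamber $\cC$ for $z$ with $\xi_\tau\in\overline\cC$. Lemma \ref{lem:HN} applies with $j=2$, so the complement of $\cM_\cC(z)$ in $\cM_\tau(z)$ has dimension at most $z^2-1$. By deformation theory, every component of $\cM_\tau(z)$ has dimension at least $\ext^1-\ext^2-\hom=z^2$. Hence $\cM_\cC(z)$ is dense, and it is irreducible by Proposition \ref{prop:M}. For $\tau'$ near $\tau$, the stack $\cM_{\tau'}(z)$ is open in $\cM_\tau(z)$. Since $\Stab(X)$ is connected, the last claim follows.
\end{proof}

\begin{defn}
A vector $z\in3\Lambda$ with $z^2>0$ \emph{annihilates} $E\in\bD(X)$ if $\RHom(F,E)=0$ for some $\tau$ and some $F\in\cM_\tau(z)$.
\end{defn}

By Lemma \ref{lem:irred} and semicontinuity, the vanishing then holds for every $\tau$ and a general $F\in\cM_\tau(z)$. So the objects annihilated by $z$ are closed under extensions. Taking direct sums and shifts of $F$, we see that they are also annihilated by the non-zero multiples of $z$.

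\begin{prop}\label{prop:ann}
Let $v^2>0$, let $x\in P^+(v^\perp)\cap\Lambda$, and let $E\in\cM_{\sigma_x}(v)$. Then a positive multiple of $x$ annihilates $E$.
\end{prop}

\begin{proof}
It suffices to treat a Jordan--H\"older factor $S$ of $E$. Its class $e$ is orthogonal to $x$.

Assume first that $e^2=0$. Then $e$ is primitive and $S=\Phi_e^{-1}(k_y)$ for some $y$. One of $\pm e$ lies in the closure of a chamber for the Mukai vector $3x$. By Lemma \ref{lem:cusp}, there is a semi-stable $F$ of class $3x$ such that $\Phi_e(F)$ is supported on a curve. Then $\RHom(F,\Phi_e^{-1}(k_{y'}))=0$ for some $y'$. By (S3), $\RHom(gF,S)=0$ for some $g\in X\times\widehat X$.

Assume now that $e^2>0$, so that $x\in P^+(e^\perp)$. By Lemma \ref{lem:good}, $x$ is a positive rational combination of classes $x_i\in P^+(e^\perp)$ which are good for $e$ and arbitrarily close to $x$. The plane $\RR v+\RR x_i$ defines a stability condition close to $\sigma_x$, for which $S$ is still stable. Hence the equivalence $\Phi$ attached to $x_i$ turns $S$ into a $\mu$-stable bundle $S'$ on a polarized surface $(Y,H)$.

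By the Mehta--Ramanathan theorem \cite[Thm.~7.2.1]{HL}, $S'$ is semi-stable on a smooth curve $\iota:C\hookrightarrow Y$ in a multiple of $|H|$. Faltings' theorem \cite{Fa}, valid in every characteristic, gives a non-zero vector bundle $V$ on $C$ with $H^*(C,S'|_C\otimes V)=0$. The bundle $V$ is semi-stable, since a subbundle of larger slope would produce a section. So $F=\iota_*(V^\vee\otimes\omega_C)$ is semi-stable for some $\tau$ by (S2), and
$$
\RHom(F,S')=\mathbf R\Gamma(C,S'|_C\otimes V)[-1]=0 .
$$
The class $v(F)$ has rank $0$ and first Chern class in $\QQ H$, and it is orthogonal to $\Phi(e)$. It is therefore proportional to $\Phi(x_i)$. Thus a positive multiple of each $x_i$ annihilates $S$.

It remains to show that if $z_1,z_2\in3\Lambda\cap P^+(e^\perp)$ annihilate $S$, then so does $z_1+z_2$. Take $\tau$ with $e\in\Pi_\tau$. Then $Z_\tau(z_i)/Z_\tau(e)\in\sqrt{-1}\,\RR_{>0}$ for $i=1,2$. So for general $F_i\in\cM_\tau(z_i)$, the sum $F_1\oplus F_2$ is $\tau$-semi-stable, and $\RHom(F_1\oplus F_2,S)=0$.
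\end{proof}

For the rest of this section, $v^2=2\ell\geq6$.

\begin{prop}\label{prop:semiample}
For every rational $x\in\overline\cC$, the class $\theta(x)$ is semi-ample on $K_\cC(v)$. For $x\in\cC$ it is ample.
\end{prop}

\begin{proof}
We may assume that $x$ is integral and primitive. Given $E\in\mathcal K$, we look for an object $F$ with $v(F)\in\ZZ_{>0}x$ such that
$$
\RHom(F,E)=0,\qquad\Ext^i(F,E')=0\quad\text{for } i\neq1,2\text{ and all }E'\in\mathcal K .
$$
If $x^2=0$, take $F=\Phi_x^{-1}(k_y)$ with $y$ outside the support of $\Phi_x(E)$, and use Lemma \ref{lem:cusp}. If $x^2>0$, all $E'$ are $\sigma_x$-semi-stable of one phase $\phi$. Proposition \ref{prop:ann} gives a $\sigma_x$-semi-stable $F$ of phase $\phi+1/2$ with the first property. The second follows from the phases and Serre duality.

Now $\RHom(F,\mathcal E)$ is locally a map between two vector bundles of equal rank, placed in degrees $1$ and $2$. Its determinant is a section of $\lambda(F)$ which does not vanish at $E$, and a power of this section descends to $K$. So $\theta(x)$ is semi-ample. By Proposition \ref{prop:Pic}, $\theta(\cC)$ is an open subset of the nef cone, so it consists of ample classes.
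\end{proof}

\subsection{Rational curves attached to a wall.}
We adapt the constructions of \cite{MYY2,Y2}. The use of a minimal lattice polygon is taken from \cite{BM}.

\begin{prop}\label{prop:curves}
Let $\cF$ be a facet of $\cC$. There is a curve $C\subset K_\cC(v)$ such that $y\mapsto(\theta(y)\cdot C)$ is a positive multiple of $y\mapsto\langle y,d_\cF\rangle$. If $\cF\subset u^\perp$ for some $u\in\mathfrak I$, then such curves cover a dense subset of a prime divisor.
\end{prop}

\begin{proof}
Since $\theta(\cC)$ is ample, we only need curves on which $\theta(\cF)$ has degree $0$. Rational curves lie in fibers of $\fa$, and the families below are invariant under $A$. So we may work on $M=M_\cC(v)$.

Take a very general $x_0\in\cF$. Then $\Lambda_0:=\Lambda\cap x_0^\perp$ is a hyperbolic lattice of rank $2$ containing $v$. Put $\cP:=\cP_{\sigma_{x_0}}$, and take $\sigma$ over $\cC$ close to $\sigma_{x_0}$. Let $\deg:\Lambda_0\to\ZZ$ be the surjection with kernel $\ZZ w$ which is a positive multiple of $\langle\xi_\sigma,\ \cdot\ \rangle$. An object of $\cP$ of class $v$ is $\sigma$-semi-stable if and only if all its subobjects in $\cP$ have $\deg\leq0$.

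Let $E_1,E_2\in\cP$ have classes $v_1,v_2$ with $v_1+v_2=v$ and $\deg v_1<0$. Every non-split extension $0\to E_1\to E\to E_2\to0$ is $\sigma$-semi-stable if
\begin{enumerate}
\item[(a)] $E_1$ and $E_2$ are $\sigma_{x_0}$-stable, or
\item[(b)] $E_1$ and $E_2$ are $\sigma$-semi-stable and $\deg v_1=-1$.
\end{enumerate}
In case (a), $E_1$ is the only non-trivial subobject. In case (b), the non-zero subobjects of $E_1$ have $\deg\leq-1$, the proper subobjects of $E_2$ have $\deg\leq0$, and $\deg v_2=1$. So a subobject of $E$ of positive degree would split the sequence. If $\langle v_1,v_2\rangle\geq2$, then $\ext^1(E_2,E_1)\geq2$, and a pencil of extensions
\begin{equation}\label{eq:pencil}
0\to E_1\boxtimes\cO_{\PP^1}(1)\to\mathcal E\to E_2\boxtimes\cO_{\PP^1}\to0
\end{equation}
gives a map $\PP^1\to M$ on which $\theta(y)$ has degree $-\langle y,v_1\rangle$. This map is non-constant, and its image is a curve of the required kind.

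\emph{Case 1: there is an isotropic $u\in\Lambda_0$ with $\langle u,v\rangle=1$.} After applying $\Phi_u$ and a twist, we have $u=\varrho$ and $v=-(1,0,-\ell)$ on an untwisted surface $Y$, and $\cP$ is the category of objects of phase $1$. Suppose that $\deg u<0$. A $\sigma$-semi-stable object has no quotient $k_y$, so it is of the form $I_Z\otimes L[1]$. Conversely, all proper subobjects of such an object are zero-dimensional sheaves. Thus $M\cong\widehat Y\times\Hilb^\ell_Y$. If $\deg u>0$, we get the same conclusion after applying $E\mapsto E^\vee[2]$.

The general fibers of the exceptional divisor of the Hilbert--Chow morphism are rational curves. On each of them, the family differs from a constant one by a family of sheaves supported at finitely many points of $Y$. So the degree of $\theta(y)$ is a multiple of $\langle y,u\rangle$, as required. Note that a general object of $M$ is determined by its Jordan--H\"older factors in $\cP$. This description of $M$ is also valid for $v^2=4$.

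\emph{Case 2: we are not in Case 1, and there is an isotropic $u\in\Lambda_0$ with $\langle u,v\rangle=2$.} Then $u$ is primitive, and $v':=v-u$ has square $v^2-4>0$. Take a general pair $(S,T)$ of $\sigma$-stable objects of classes $u$ and $v'$. Such pairs depend on $v^2$ parameters, and $S$ is $\sigma_{x_0}$-stable.

Suppose that no isotropic $u'\in\Lambda_0$ has $\langle u',v'\rangle=1$. By Lemma \ref{lem:HN}, $T$ remains semi-stable on the other side of the wall, so it is $\sigma_{x_0}$-stable. Then (a) applies to $S$ and $T$, taken in the appropriate order. Suppose instead that such a $u'$ exists. Then $\Lambda_0$ is the unimodular plane with isotropic basis $u,u'$, and $v'=u+2u'$, $w=u+u'$. So $\deg u=\pm1$, and (b) applies. By Case 1 for $v'$, the object $T$ is again determined by its Jordan--H\"older factors in $\cP$.

In both situations $\ext^1(S,T)=2$, and \eqref{eq:pencil} gives a family of rational curves with $v^2$ parameters. A point of $M$ determines its Jordan--H\"older factors in $\cP$, so it lies on only finitely many of these curves. They therefore cover a set of dimension $v^2+1=\dim M-1$.

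\emph{Case 3: $\Lambda_0\cap\mathfrak I=\emptyset$.} Choose $v_1\in\Lambda_0\cap\mathfrak W$ with $\deg v_1<0$ and $|\deg v_1|$ minimal, and put $v_2=v-v_1$. Every lattice point outside $\RR v$ in the triangle with vertices $0,w,v_1$ belongs to $\mathfrak W$. By minimality, this triangle has no lattice points besides its vertices. Hence $w,v_1$ is a basis of $\Lambda_0$, and $\deg v_1=-1$. If $\langle v_1,v_2\rangle=1$, then $v_1^2v_2^2<1$, so one of $v_1,v_2$ would lie in $\mathfrak I$. Thus $\langle v_1,v_2\rangle\geq2$. The stacks $\cM_\sigma(v_i)$ are non-empty by Lemma \ref{lem:dim} and Proposition \ref{prop:M}, and (b) gives the curve.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

\begin{lem}\label{lem:small}
For chambers $\cC,\cC'\subset\cD$, wall-crossing gives a small modification $K_\cC(v)\dashrightarrow K_{\cC'}(v)$ which is compatible with $\theta$.
\end{lem}

\begin{proof}
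We may assume that the chambers are adjacent. Lemma \ref{lem:HN} applies with $j=2$ on their common facet. Together with Proposition \ref{prop:M}, it shows that the objects stable for both chambers form an open subset of $M_\cC(v)$ and of $M_{\cC'}(v)$ whose complements have codimension at least $2$. The albanese map of either space is given by determinants, so it extends to the other. Hence the two albanese maps agree. The open subset is invariant under $A$, so its complement also has codimension at least $2$ in each fiber. The line bundles $\lambda(F)$ agree on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We identify $\Pic(K)_\RR$ with $v^\perp_\RR$ by $\theta$.

(2) By Proposition \ref{prop:semiample}, it suffices to show that a nef class $y$ lies in $\overline\cC$. By \eqref{eq:Fujiki}, $\langle y,x\rangle\geq0$ for $x\in\cC$. By Proposition \ref{prop:curves}, $\langle y,d_\cF\rangle\geq0$ for all facets of $\cC$. Now apply Lemma \ref{lem:dual}.

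(1) A rational point of $\overline\cD$ lies in $\overline{\cC'}$ for some chamber $\cC'\subset\cD$. It is semi-ample on $K_{\cC'}(v)$, so a multiple is movable on $K$ by Lemma \ref{lem:small}. For the converse we record two properties of effective divisors.
\begin{enumerate}
\item[(i)] An effective class pairs non-negatively with $\cD$.
\item[(ii)] For each facet $\cF$ of $\cD$, there is a prime divisor $D_\cF$ with class in $\QQ_{>0}d_\cF$. All other prime divisors pair non-negatively with $d_\cF$.
\end{enumerate}
Property (i) is \eqref{eq:Fujiki} on the models $K_{\cC'}(v)$. For (ii), take a chamber $\cC'\subset\cD$ with a facet $\cF'\subset\cF$. Let $D_\cF\subset K_{\cC'}(v)$ be the divisor of Proposition \ref{prop:curves}. No other prime divisor contains all the curves covering $D_\cF$, which gives the second assertion. For rational $x\in\cF'$, the morphism defined by $\theta(x)$ contracts these curves, so $(D_\cF\cdot\theta(x)^{2n-1})=0$. By \eqref{eq:Fujiki}, the class of $D_\cF$ is orthogonal to $\cF'$ and positive on $\cC'$. This proves (ii).

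A movable divisor is linearly equivalent to an effective divisor not containing $D_\cF$. By (i), (ii) and Lemma \ref{lem:dual}, its class lies in $\overline\cD$.

(3) Let $K\dashrightarrow K'$ be a small modification. The ample cone of $K'$ is an open subset of $\overline{\Mov}(K)$, so it meets a chamber $\cC'\subset\cD$. The map $K'\dashrightarrow K_{\cC'}(v)$ is then an isomorphism in codimension one which matches two ample divisors. It is therefore an isomorphism.

(4) By (i), the dual of the effective cone contains $\overline\cD$. The classes in $\cD$ and the $d_\cF$ are effective, so Lemma \ref{lem:dual} gives the opposite inclusion.

For finite generation, it is enough to treat an effective divisor $D$. We follow Bauer's construction of Zariski decompositions \cite{Ba}. Consider the $\RR$-divisors $0\leq P\leq D$ with class in $\overline\cD$. By (i), (ii) and Lemma \ref{lem:dual}, they are defined by the finitely many inequalities $\langle P,d_\cF\rangle\geq0$ for which $D_\cF$ is a component of $D$. They form a rational polytope, which by (ii) is closed under taking coefficientwise maxima. Let $P$ be its greatest element; it is rational. If $N_j$ is the fixed part of $|jD|$, then $D-N_j/j$ belongs to the polytope by (1). So $D-N_j/j\leq P$, and $H^0(K,jD)=H^0(K,jP)$ whenever $jP$ is integral. Since $P$ is semi-ample on a small modification of $K$, the section ring of $D$ is finitely generated.
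\end{proof}

\section{Autoequivalences and the cone conjecture.}\label{sect:conj}

We follow the argument of Markman and Yoshioka \cite{MY}, with the next lemma in place of the Torelli theorem.

\begin{lem}\label{lem:index}
The autoequivalences of $\bD(X)$ induce a subgroup of finite index in $\mathrm O(\Lambda)$.
\end{lem}

\begin{proof}
Let $g\in\mathrm O(\Lambda)$. Apply (S3) to $u=g(\varrho)$ and twist by a line bundle. We get $\Psi_g:\bD(X)\to\bD(Y_g)$ such that $\Psi_g\circ g$ preserves $\varrho$ and $(1,0,0)$. So $\Psi_g\circ g$ is given by an isometry $f_g:\NS(X)\to\NS(Y_g)$. If the pairs $(Y_g,f_g)$ and $(Y_{g'},f_{g'})$ are isomorphic, then $g'g^{-1}$ is induced by an autoequivalence.

There are only finitely many pairs up to isomorphism. Indeed $X$ has finitely many Fourier--Mukai partners \cite{Or}. For each partner $Y$, the group $\Aut(Y)$ acts on the ample cone with a rational polyhedral fundamental domain \cite{PS}. Since this cone is the whole positive cone, the image of $\Aut(Y)$ has finite index in $\mathrm O(\NS(Y))$. Both references allow any characteristic.
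\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $\Delta$ be $\cC$ or $\cD$, and let $\Delta^+$ be the convex hull of the rational points of $\overline\Delta$. We first check that $\Delta^+=\overline\Delta\cap\Eff(K)$. Theorem \ref{thm:main} gives $\Delta^+\subset\Eff(K)$, and Lemma \ref{lem:finite} gives $\overline\Delta\cap P^+(v^\perp)\subset\Delta^+$. Suppose that $z=\sum a_iD_i\in\overline\Delta$ is isotropic, with $a_i>0$ and $D_i$ prime. By (i) above, $\langle z,D_i\rangle=0$ for all $i$. So $\RR z$ is the radical of the rational subspace spanned by the $D_i$, and $z\in\Delta^+$.

Let $\Gamma\subset\mathrm O(v^\perp)$ be the group induced by the autoequivalences which fix $v$. It has finite index by Lemma \ref{lem:index}, and it preserves $P^+(v^\perp)$ and both sets of walls. An element $\gamma\in\Gamma$ gives an isomorphism $K_\cC(v)\cong K_{\gamma\cC}(v)$ which acts as $\gamma$ on $v^\perp$. So the stabilizer $\Gamma_\cC$ is induced by automorphisms of $K$. By Lemma \ref{lem:small}, $\Gamma_\cD$ is induced by pseudo-automorphisms.

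By reduction theory \cite[Ch.~II]{AMRT}, the $\Gamma$-translates of some rational polyhedral cone in $\overline{P^+(v^\perp)}$ cover $P^+(v^\perp)$. By Lemma \ref{lem:finite}, the walls cut this cone into finitely many rational polyhedral cones $\Sigma_i$ of full dimension. Hence there are finitely many chambers modulo $\Gamma$, which gives the last assertion.

For each $i$ for which it is possible, choose $\gamma_i\in\Gamma$ with $\gamma_i\Sigma_i\subset\overline\Delta$. These cones span a rational polyhedral cone $\Sigma\subset\Delta^+$. If $\gamma\Sigma_i$ meets $\Delta$, then $\gamma\gamma_i^{-1}\in\Gamma_\Delta$. Therefore $\Gamma_\Delta\Sigma\supset\Delta$. By \cite[Prop.~4.1, Appl.~4.14]{Lo}, this covering property implies that every group of lattice automorphisms which preserves $\Delta$ and contains $\Gamma_\Delta$ has a rational polyhedral fundamental domain on $\Delta^+$.
\end{proof}

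\section{Appendix}

We prove Proposition \ref{prop:K}, using only the results which precede it. The objects of $\cM$ are vector bundles on $Y$, and $\ell\geq3$.

\subsection{Normality.}

\begin{lem}\label{lem:smooth}
The map $\fa:M^s\to B$ is smooth outside a closed subset of codimension at least $2$.
\end{lem}

\begin{proof}
Let $E\in M^s$ and $T:=\Ext^1(E,E)$. The differential of $\fa$ is the pair of traces $T\to H^1(\cO_{\widehat Y})\oplus H^1(\cO_Y)$. Under the Yoneda pairing on $T$, its two components are dual to the differentials of $P\mapsto\widehat E\otimes P$ and $P\mapsto E\otimes P$. Hence $\fa$ is smooth at $E$ if and only if the differential $\Lie A\to T$ of the orbit map is injective. The stabilizer of $E$ lies in $\ker\varphi\subset A[\ell]$. So we may assume that $p>0$ divides $\ell$.

If $\Lie A\to T$ is not injective, then $E$ is fixed by a subgroup scheme $N\subset A$ isomorphic to $\mu_p$ or $\alpha_p$. These subgroups correspond to the lines in $\Lie A$ which are stable under the $p$-th power operation. We shall prove:
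\begin{enumerate}
\item[(a)] the fixed locus of each $N$ has dimension at most $2\ell/p+2$;
\item[(b)] the $N$ with a fixed point are not dense in $\PP(\Lie A)=\PP^3$.
\end{enumerate}
Then the non-smooth locus has codimension at least $2\ell(1-1/p)-2$. This is at least $2$, because $\ell\geq3$, and $\ell\geq4$ if $p=2$.

(a) Twisting all bundles by an ample line bundle changes the action by an automorphism of $A$. So we may assume that the $\widehat E$ are also vector bundles. Exchanging $Y$ and $\widehat Y$ if necessary, we may then assume that $N$ embeds in $Y$. Let $E$ be fixed by $N$. Since $E$ is simple, $\mathcal B:=\mathcal End(E)$ is canonically linearized for the translation action of $N$, and this gives the action of $N$ on $T=H^1(\mathcal B)$. Thus $\mathcal B$ is the pull-back of a bundle $\mathcal B'$ on $Y/N$, with $\chi(\mathcal B')=-2\ell/p$. We have $h^0(\mathcal B')\leq1$ and $h^2(\mathcal B')=h^0(\mathcal B'^\vee)\leq1$, so $h^1(\mathcal B')\leq2\ell/p+2$. Consider the Hochschild--Serre sequence
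$$
0\to H^1(N,k)\to H^1(\mathcal B')\to T^N\to H^2(N,k).
$$
The two outer groups have the same dimension, namely $0$ for $\mu_p$ and $1$ for $\alpha_p$. So the tangent space $T^N$ of the fixed scheme has dimension at most $2\ell/p+2$.

(b) The stable lines form a proper closed subset of $\PP^3$ unless the $p$-th power operation on $\Lie A=H^0(T_Y)\oplus H^1(\cO_Y)$ vanishes. Assume that it vanishes. Let $0\neq\nu\in H^1(\cO_Y)$ be given by a cocycle $(\nu_{ij})$. Then $\nu_{ij}^p=f_i-f_j$ for some functions $f_i$. The $df_i$ glue to a global $1$-form. It is non-zero, since otherwise the $f_i$ would be $p$-th powers and $\nu=0$. So for a general $\delta\in H^0(T_Y)$, the constant $c_0:=\delta(f_i)$ is non-zero. Since $\delta$ acts trivially on $H^1(\cO_Y)$, we can write $\delta^{p-1}(\nu_{ij})=g_i-g_j$. Since $\delta^p=0$, the functions $\delta(g_i)$ glue to a constant $c_1$.

Suppose that the vector field $(\delta,t\nu)$ vanishes at some $E\in M^s$, where $t\in k$. With a suitable sign convention, this means that $E$ has local connections $\nabla_i$ along $\delta$ with $\nabla_i-\nabla_j=t\nu_{ij}$. Jacobson's formula gives
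$$
\nabla_i^p-\nabla_j^p=t^p\nu_{ij}^p+t\,\delta^{p-1}(\nu_{ij}).
$$
Hence the $\cO_Y$-linear operators $\nabla_i^p-t^pf_i-tg_i$ glue to an endomorphism of $E$. It is a scalar, so it commutes with $\nabla_i$. This gives $t^pc_0+tc_1=0$, which leaves finitely many values of $t$. So the constructible set of elements of $\Lie A$ with a zero on $M^s$ contains no non-empty open set, and (b) follows.
\end{proof}

Since \eqref{eq:cover} is finite and flat and $M$ is normal, $K$ is of pure dimension $2n$ and satisfies Serre's condition $S_2$. The locus of $M^s$ where $\fa$ is smooth is invariant under $A$, and its complement in $M$ has codimension at least $2$. Hence $K$ is regular in codimension one, and so normal. It is connected by Proposition \ref{prop:M}, and therefore irreducible.

The Yoneda pairing on the tangent bundle of $M^s$ is non-degenerate. It is alternating even for $p=2$, because the square of a tangent vector is an obstruction class and $M^s$ is smooth. Its Pfaffian trivializes $\omega_{M^s}$. Restricting to the smooth locus of $\fa$, we see that $K$ has trivial canonical class.

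\subsection{$\QQ$-factoriality.}
We use the method of \cite{KLS}; for the case $(m,w^2)=(2,2)$ over $\mathbb C$, see \cite{PR3}.

Let $G^0$ be the identity component of $\ker\varphi$, and put
$$
B':=A/G^0,\qquad M':=M\times_BB',\qquad\cM':=\cM\times_BB'.
$$
The map $M'\to M$ is \'etale, and $A\times K\to M'$ is a finite universal homeomorphism. For a prime divisor $D_0\subset K$, the divisor $A\times D_0$ is the support of the preimage of a prime divisor of $M'$. So it suffices to show that every prime divisor $D\subset M'$ is $\QQ$-Cartier.

\emph{Step 1. There is an effective Cartier divisor $\widetilde D$ on $\cM'$ which agrees with $2D$ over the stable locus.}

Complete intersection local rings of dimension at least $4$ are parafactorial \cite[XI, 3.13]{SGA2}. So it is enough to construct $\widetilde D$ outside a closed substack of codimension at least $4$. If $(m,w^2)\neq(2,2)$, we use the smooth locus, by Lemma \ref{lem:dim}.

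Let $(m,w^2)=(2,2)$. By the same lemma, it suffices to show that $2D$ is Cartier on $M'$ above the points $E_1\oplus E_2$ with $E_1\not\cong E_2$. The automorphism group modulo scalars is $\mathbb G_m$. The versal deformation is given by one invariant equation
$$
f\in k[[t_1,\dots,t_8,x_1,x_2,y_1,y_2]],
$$
where $t_i,x_i,y_i$ have weights $0,1,-1$. Direct sums deform without obstruction, so $f$ vanishes on $x=y=0$. Thus $f=\sum f_{ij}x_iy_j$ with $f_{ij}$ invariant. The matrix $(f_{ij}(0))$ is the Serre pairing between $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$, so it is invertible. After an equivariant change of coordinates, $f=x_1y_1+x_2y_2$. The stabilizer is smooth and linearly reductive, so the slice theorem applies \cite{BR}. The completed local ring of $M'$ is the ring of invariants,
$$
k[[t_1,\dots,t_8,a,b,c]]/(ab+c^2).
$$
It has a regular finite extension of degree $2$, so its class group is killed by $2$. This completes Step 1.

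\emph{Step 2. The automorphism groups of polystable objects act trivially on the fibers of $\cO(\widetilde D)$.}

These groups are products of general linear groups. So it suffices to treat the group $\mathbb G_m$ which scales $E_a$ in a decomposition $E=E_a\oplus E_b$ into classes $aw$ and $bw$. Its weight is locally constant on the stack
$$
\bigl(\cM_\sigma(aw)\times\cM_\sigma(bw)\bigr)\times_BB',\qquad\xi_\sigma\in\cC .
$$
This stack is connected. Indeed, by Proposition \ref{prop:M} for $aw$ and $bw$, the map $(E_a,E_b)\mapsto\fa(E_a)+\fa(E_b)$ on the product of the moduli spaces is surjective with connected fibers. The stack contains a point with $E=E_0^{\oplus a}\oplus E_0^{\oplus b}$. There $\Aut(E)=\GL_m$ acts by a power of the determinant. Scalars act trivially, since $\cO(\widetilde D)$ has a non-zero section. Hence the weight is zero.

By Step 2, a power of $\cO(\widetilde D)$ descends to a line bundle on $M'$. It agrees with a positive multiple of $D$ on the stable locus, whose complement has codimension at least $2$. Thus $D$ is $\QQ$-Cartier, and Proposition \ref{prop:K} is proved. \qed

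\end{document}
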